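# Honda–Tate theory over local fields and the inertial types of abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every nonarchimedean local field $F$ and every dimension, we determine which Weil–Deligne representations come from abelian varieties over $F$, and which inertial types come from those with potentially good reduction. When $F$ is $p$-adic, we also determine which $p$-adic Galois representations are Tate modules of abelian varieties. There is no restriction on $p$ or on ramification.

## 1. Introduction

Let $F$ be a nonarchimedean local field of any characteristic, with residue field $k$ of order $q=p^f$. Let $W\supset I\supset P$ be its Weil, inertia and wild inertia groups. Fix an arithmetic Frobenius $\phi\in W$, normalise $\deg\phi=1$, and put $\omega(w)=q^{\deg w}$.

Unless stated otherwise, representations are finite-dimensional over $\overline{\mathbb Q}\subset\mathbb C$ and have open kernel. We fix embeddings $\overline{\mathbb Q}\to\overline{\mathbb Q}_\ell$. We write $K_\rho$ for the field generated by the traces of $\rho$, and $S_\rho$ for the $\mathbb Q$-span of its image.

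For an abelian variety $A/F$, let $\mathrm{WD}(A)$ be the Weil–Deligne representation of $V_\ell A$, where $\ell\ne p$. If $A$ has potentially good reduction, its *inertial type* is $\mathrm{WD}(A)|_I$.

### Previous results

The best previous results that I know of are the following.

* **Elliptic curves.** Their inertial types were classified over $\mathbb Q_p$ by Dembélé–Freitas–Voight [DFV], and over all $p$-adic fields by Castro-Moreno–Florit–Freitas [CFF].
* **$p$-adic Tate modules.** Volkov [Vo] characterised them for $F=\mathbb Q_p$, $p$ odd, and tame potentially good reduction. Bosco [Bo] treated elliptic curves over $\mathbb Q_3$ with wild potentially good reduction.
* **Inertia groups.** Following Silverberg–Zarhin [SZ], Philip characterised the abstract groups that occur as finite monodromy groups in a given dimension, with the base field allowed to vary. See [Ph1] and the survey [Ph2].
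* **Dimensions.** Konstantinou [Ko] determined the dimensions in which absolutely irreducible $\ell$-adic Tate modules occur over a given $p$-adic field.

We classify the representations themselves, over a fixed field and in every dimension.

### Inertial types

One definition is needed when $p=2$. Let $\alpha$ be an irreducible self-dual representation of $P$. Put $i=0$ if its invariant bilinear form is symmetric, and $i=1$ if it is alternating. There are exactly two extensions $\xi$ of $\alpha$ to its stabiliser $W_\alpha$ that scale this form by $\omega^i$. Put $\rho_\alpha=\operatorname{Ind}_{W_\alpha}^W\xi$. Call $\alpha$ **anomalous** if
$$K_{\rho_\alpha}\ne K_{\rho_\alpha|_P}.$$
Section 7 shows that $\xi$ exists and that its choice does not matter.

**Theorem A.** *A representation $\tau$ of $I$ is the inertial type of an abelian variety over $F$ with potentially good reduction if and only if:*

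1. *$\tau$ has rational character and is isomorphic to its conjugate by $\phi$;*
2. *$\tau$ is symplectic;*
3. *when $p=2$, every irreducible constituent of $\tau$ whose restriction to $P$ contains an anomalous representation has even multiplicity.*

For odd $p$, the evident necessary conditions are therefore sufficient.

**Example.** If $\dim\tau=2$, condition 3 matters only when $\tau(P)=Q_8$. Then $\xi\omega^{-1/2}$ takes values in the binary octahedral group. Traces in this group are rational on $\mathrm{SL}_2(\mathbb F_3)$, lie in $\sqrt2\,\mathbb Q$ off it, and do not vanish on a whole coset of $Q_8$. So condition 3 says that $\phi$ permutes the three subgroups of order $4$ of $Q_8$ with sign $(-1)^f$. This is the dichotomy between $\mu_3\subset F$ and $\mu_3\not\subset F$ found in [CFF].

### Weil–Deligne representations

Call an irreducible representation $\rho$ of $W$ *of Weil type* if the eigenvalues of $\rho(\phi)$ are algebraic integers all of whose conjugates have absolute value $\sqrt q$. Some power $\rho(\phi^j)$, with $j\geq1$, is a scalar $\pi$. The algebra $S_\rho$ is central simple of degree $\dim\rho$ over the number field $K=K_\rho$. For a place $v$ of $K$, define in $\mathbb Q/\mathbb Z$
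$$
\delta_v(\rho)=-\operatorname{inv}_vS_\rho+
\begin{cases}
\dfrac{v(\pi)}{v(q^j)}[K_v:\mathbb Q_p]&v\mid p,\\[4pt]
1/2&v\text{ real},\\
0&\text{otherwise.}
\end{cases}
$$
Let $e(\rho)$ be the least common multiple of the orders of the $\delta_v(\rho)$. Let $[\rho]$ be the sum of the $[K:\mathbb Q]$ Galois conjugates of $\rho$. Let $\mathrm{Sp}$ be the Weil–Deligne representation of a Tate curve.

**Theorem B.** *The Weil–Deligne representations of abelian varieties over $F$ are exactly those of the form*
$$[\rho_1]^{\oplus e(\rho_1)}\oplus\dots\oplus[\rho_s]^{\oplus e(\rho_s)}\oplus(Y\otimes\mathrm{Sp}),\tag{1}$$
*where the $\rho_a$ are of Weil type, not necessarily distinct, and $Y$ is a representation of $W$ with finite image on a $\mathbb Q$-vector space.*

For unramified representations with zero monodromy, this is the Honda–Tate theorem.

### $p$-adic representations

We give $\mathbb Q_p(1)$ Hodge–Tate weight $1$ and Weil–Deligne representation $\omega$.

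**Theorem C.** *Let $F/\mathbb Q_p$ be finite. A continuous $\mathbb Q_p$-representation $V$ of $G_F$ is isomorphic to $V_pA$ for an abelian variety $A/F$ if and only if:*

1. *$V$ is de Rham with Hodge–Tate weights in $\{0,1\}$;*
2. *there is a perfect equivariant alternating pairing $V\times V\to\mathbb Q_p(1)$;*
3. *Fontaine's Weil–Deligne representation $\mathrm{WD}(V)$ has the form (1).*

Sections 2–4 prove Theorems B and C. The lifting strategy follows Volkov [Vo], and Philip [Ph1] also constructs lifts by choosing admissible filtrations.

Sections 5–7 prove Theorem A. The difficulty there is to supply a Frobenius without increasing the dimension. We separate a wild factor from a tame factor. We construct the first by a fixed-point argument over cyclotomic fields, and realise the second on Fermat quotients and Artin–Schreier curves.

## 2. Abelian varieties with an action of the Weil group

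A **$W$-variety** is an abelian variety $B/\bar k$ together with a homomorphism $r:W\to\operatorname{End}^0(B)^\times$ with open kernel, subject to one condition: for some $j\ge1$, $r(\phi^j)$ is the Frobenius endomorphism of a model $B_0/\mathbb F_{q^j}$. We work up to isogeny. We may enlarge $j$ so that $\operatorname{End}B_0=\operatorname{End}B$.

Frobenius acts semisimply on $V_\ell B$. Hence so does $W$, and the $\mathbb Q$-span of $r(W)$ is semisimple. We obtain a representation $V(B)$ of $W$ with rational character, independent of $\ell$. An idempotent commuting with $r(W)$ cuts out a $W$-variety.

Suppose $A/F$ has potentially good reduction. By Serre–Tate [ST, §2], the geometric special fibre $B$ of a good model is a $W$-variety, and $\mathrm{WD}(A)=V(B)$.

**Proposition 2.1.** *The representations $V(B)$ are exactly the direct sums of representations $[\rho]^{\oplus e(\rho)}$ with $\rho$ of Weil type.*

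*Proof.* Let $\rho,j,\pi,K$ be as in the introduction. Honda–Tate theory [Ta] gives a simple abelian variety $C/\mathbb F_{q^j}$ with Frobenius $\pi$. Its endomorphism algebra $\Delta$ is central over $\mathbb Q(\pi)$, and
$$2\dim C=\deg\Delta\cdot[\mathbb Q(\pi):\mathbb Q].$$
By Tate's formula for the invariants of $\Delta$, the central simple $K$-algebra
$$E=S_\rho\otimes_{\mathbb Q(\pi)}\Delta^{\rm op}$$
has invariants $-\delta_v(\rho)$. Thus its index is $e(\rho)$, and
$$\sum_v\delta_v(\rho)=0.\tag{2}$$

Let $X$ be the simple $E$-module, so that $\dim_KX=e(\rho)\dim\rho\,\deg\Delta$. Then $B_0=X\otimes_\Delta C$ has an action of $S_\rho$ in which $\pi$ acts as Frobenius. It therefore defines a $W$-variety $B$, with
$$2\dim B=e(\rho)\dim\rho\,[K:\mathbb Q].$$
The character of $V(B)$ is rational, and its constituents are conjugates of $\rho$. So $V(B)=[\rho]^{\oplus e(\rho)}$.

Conversely, let $B$ be a $W$-variety. Using central idempotents, assume that the span of $r(W)$ is simple. It is then $S_\rho$ for some $\rho$ of Weil type. The Frobenius of $B_0$ lies in its centre, so $B_0$ is isogenous to a power of $C$. Now $\operatorname{Hom}^0(C,B_0)$ is an $E$-module, hence a sum of copies of $X$. ∎

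## 3. Lifting to $F$

**Theorem 3.1.** *For every $W$-variety $B$ there is an abelian variety $A/F$ with potentially good reduction and $\mathrm{WD}(A)\cong V(B)$.*

### The descent datum

Choose $j$ and $B_0$ with $\operatorname{End}B_0=\operatorname{End}B$, so that $\pi=r(\phi^j)$ is central. The subgroup
$$\{w:\ j\mid\deg w,\ \ r(w)=\pi^{\deg w/j}\}$$
is open, normal and of finite index. It equals $W_L$ for a finite Galois extension $L/F$ with residue field $k_L=\mathbb F_{q^j}$. Put $G=\operatorname{Gal}(L/F)$.

Let $\mathrm{Fr}_w:B_0\to B_0^w$ be the relative $q^{\deg w}$-Frobenius, understood as a quasi-isogeny when $\deg w<0$. Put
$$u_w=r(w)\mathrm{Fr}_w^{-1}:B_0^w\to B_0.$$
Functoriality of Frobenius gives $u_{ww'}=u_w\circ(u_{w'})^w$. Also $u_w=1$ for $w\in W_L$. So $u_w$ depends only on the image of $w$ in $G$.

Suppose that, after an isogeny, $B_0$ lifts to an abelian scheme $\mathcal A/\mathcal O_L$, and the $u_g$ lift to quasi-isogenies $\tilde u_g:\mathcal A^g\to\mathcal A$. Reduction is injective on homomorphisms, so the lifts satisfy the cocycle condition.

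Descent up to isogeny [Ri, Theorem 8.2] then gives a factor $A$ of $\operatorname{Res}_{L/F}\mathcal A_L$ with $A_L\sim\mathcal A_L$, such that $w$ acts on the Tate modules by $x\mapsto\tilde u_w(wx)$. For $\ell\ne p$ this action reduces to $u_w\mathrm{Fr}_w=r(w)$. It therefore suffices to find $\mathcal A$ and the $\tilde u_g$.

If $\operatorname{char}F=p$, then $k_L\subset\mathcal O_L$ is $G$-stable, and the constant lift works. For the rest of the proof, assume $\operatorname{char}F=0$.

### Dieudonné modules

Let $L_0$ be the maximal unramified extension of $\mathbb Q_p$ in $L$. Let $D$ be the dual of $H^1_{\rm cris}(B_0)[1/p]$. Its Frobenius $\Phi$ has slopes in $[-1,0]$. The $u_g$ define a semilinear action of $G$ commuting with $\Phi$, and
$$r(w)=\bar w\,\Phi^{-f\deg w}\quad\text{on }D,\tag{3}$$
where $\bar w$ is the image of $w$ in $G$. Endomorphisms have the same traces on $D$ as on $V_\ell B$. Thus the Weil representation attached to the $(\Phi,G)$-module $D$ is $V(B)$.

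By Tate's theorem at $p$ [WM], $D$ is a semisimple $\Phi$-module with endomorphism algebra $\operatorname{End}^0(B_0)\otimes\mathbb Q_p$. Hence it is a semisimple $(\Phi,G)$-module, and
$$\operatorname{End}_{\Phi,G}(D)=R\otimes\mathbb Q_p,\tag{4}$$
where $R$ is the centraliser of $r(W)$ in $\operatorname{End}^0B$.

Averaging gives a polarisation $\lambda$ with $u_g^*\lambda=\lambda^g$ for all $g$. It induces a perfect equivariant alternating pairing $D\times D\to L_0(1)$. Its Rosati involution $\dagger$ preserves $R$.

**Lemma 3.2.** *Let $R$ be a finite-dimensional $\mathbb Q$-algebra with a positive involution $\dagger$. Let $a\in(R\otimes\mathbb Q_p)^\times$ satisfy $a^\dagger=a$. Then there is $x\in(R\otimes\mathbb Q_p)^\times$ such that $x^\dagger ax$ lies in $R$ and is totally positive.*

*Proof.* The derivative of $x\mapsto x^\dagger ax$ at $1$ sends $a^{-1}b/2$ to $b$ for every symmetric $b$. So the orbit of $a$ is open among the symmetric elements, and it contains some $a_0\in R$. For large $n$, the element $a_0+p^n$ is still in the orbit and is totally positive. ∎

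**Proposition 3.3.** *Let $V$ satisfy conditions 1 and 2 of Theorem C and be crystalline over $L$. Suppose $D_{{\rm cris},L}(V)\cong D$ as $(\Phi,G)$-modules. Then there is $A/F$, with good reduction over $L$, such that $V_pA\cong V$ and $\mathrm{WD}(A)\cong V(B)$. The isomorphism can be chosen so that a positive integer multiple of the given pairing comes from a polarisation of $A$.*

*Proof.* By Kisin [Ki, Corollary 2.2.6], which includes $p=2$, we have $V|_{G_L}=V_pH$ for a $p$-divisible group $H/\mathcal O_L$. By Tate's full faithfulness theorem, the $G_F$-action and the pairing give quasi-isogenies $H^g\to H$ and $H\to H^\vee$. Fontaine's comparison theorem [Fo] identifies the rational Dieudonné module of $H_{k_L}$ functorially with $D_{{\rm cris},L}(V)$.

Choose a $(\Phi,G)$-isomorphism of this module with $D$. The quasi-isogenies $H^g\to H$ then reduce to the $u_g$. By (4), the quasi-isogeny $H\to H^\vee$ reduces to $\lambda a$ for an invertible symmetric $a\in R\otimes\mathbb Q_p$. By Lemma 3.2 we can change the isomorphism so that $a$ is a totally positive element of $R$. A positive integer multiple of $\lambda a$ is then a polarisation.

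Replace $B_0$ by an isogenous variety whose $p$-divisible group is $H_{k_L}$. The Serre–Tate lifting theorem gives a formal abelian scheme with $p$-divisible group $H$. Multiples of the $u_g$ and of the polarisation lift to it. By Grothendieck's existence theorem, the formal scheme and these maps are algebraic.

Descend as above. By construction, the resulting action of $G_F$ on $V_pH$ is the given action on $V$. The polarisation descends because its pairing is $G_F$-equivariant. ∎

*End of the proof of Theorem 3.1.* We must produce such a $V$. By Colmez–Fontaine [CF], it suffices to find a $G$-stable Lagrangian $\mathrm{Fil}^0\subset D_L$ that defines a weakly admissible filtration with jumps $-1,0$.

The $G$-stable subspaces of $D_L$ correspond to the subspaces of the symplectic $F$-space $D_F=(D_L)^G$. Weak admissibility can be tested on $(\Phi,G)$-submodules, because the Harder–Narasimhan filtration is $G$-stable.

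By semisimplicity, $D$ is an orthogonal sum of simple nondegenerate modules and of sums $U\oplus U'$ of two simple isotropic modules in duality. Simple modules are isoclinic. We treat each summand separately.

* For a simple nondegenerate summand, any Lagrangian over $F$ works.
* If $U$ and $U'$ have different slopes, they are the only nonzero proper submodules of their sum. Take a Lagrangian over $F$ transverse to both. Then $t_H(U)=-\dim U\le t_N(U)$, and likewise for $U'$.
* If both slopes are $-1/2$, then $\dim U=-2t_N(U)$ is even. Take a half-dimensional subspace of $U_F$ together with its annihilator in $U'_F$. Both $U$ and $U'$ become weakly admissible.

In each case $t_H=t_N$ on the whole summand. ∎

*Proof of Theorem B.* Raynaud uniformisation [Ra] filters $V_\ell A$ with graded pieces $V_\ell T$, $V_\ell A'$ and $Y\otimes\mathbb Q_\ell$. Here $T$ is a torus, $A'$ has potentially good reduction, and $Y$ is a rational Artin representation. The pieces have different weights, and monodromy maps the last isomorphically onto the first. Hence
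$$\mathrm{WD}(A)\cong\mathrm{WD}(A')\oplus(Y\otimes\mathrm{Sp}).\tag{5}$$
Necessity now follows from Proposition 2.1.

Conversely, Proposition 2.1 and Theorem 3.1 realise each $[\rho]^{\oplus e(\rho)}$. The twist of a power of a Tate curve by a stable lattice in $Y$ realises $Y\otimes\mathrm{Sp}$. ∎

## 4. Proof of Theorem C

The necessity of conditions 1 and 2 is classical. Formula (5) also holds for $\mathrm{WD}(V_pA)$, by (3) and the description of $p$-adic monodromy in [CI]. This gives the necessity of condition 3.

Now let $V$ satisfy the three conditions.

**The case $Y=0$.** Choose $B$ with $V(B)=\mathrm{WD}(V)$, and let $L$ and $D$ be as in §3. Then $V$ is crystalline over $L$. After extension of coefficients, a $(\Phi,G)$-module is determined by its Weil representation [BS, Proposition 4.1]. By the Noether–Deuring theorem, the same holds without extending coefficients. So $D_{{\rm cris},L}(V)\cong D$, and Proposition 3.3 applies.

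**The general case.** Choose a finite Galois extension $L/F$, with group $G$, over which $V$ is semistable and $Y$ is trivial.

*Step 1: the weight filtration.* By (1), Frobenius weights decompose $D_{{\rm st},L}(V)$ as $D_{-2}\oplus D_{-1}\oplus D_0$. The outer pieces have slopes $-1$ and $0$. The monodromy operator $N$ maps $D_0$ isomorphically to $D_{-2}$ and kills the other pieces.

The filtration has jumps in $\{-1,0\}$. Weak admissibility therefore forces $t_H=t_N$ on the submodule $D_{-2}$ and on the quotient $D_0$. We obtain subrepresentations $V_{-2}\subset V_{-1}\subset V$, and $V_{-2}=V_{-1}^\perp$ by weights.

Put $Y_p=V/V_{-1}$. Then $Y_p\cong Y\otimes\mathbb Q_p$ and $V_{-2}=Y_p^\vee(1)$. The formula $b(x,y)=\langle Nx,y\rangle$ defines a nondegenerate $G$-invariant symmetric form on $Y_p$.

By the first case, $V_{-1}/V_{-2}\cong V_pA'$ for some $A'/F$. Enlarge $L$ if necessary so that $A'$ has good reduction over it. After rescaling the pairing on $V$, the induced pairing on $V_pA'$ comes from a polarisation $\lambda$.

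*Step 2: the rational structure.* Apply Lemma 3.2 to $\operatorname{End}_G(Y)$, with the involution given by an invariant positive definite form. We can thus choose the identification $Y_p=Y\otimes\mathbb Q_p$ so that $b$ is rational and positive definite on $Y$.

*Step 3: a 1-motive with good reduction.* The extension $V/V_{-2}$ is crystalline over $L$. By Bloch–Kato [BK, Example 3.11], its class lies in
$$\operatorname{Hom}_G\big(Y_p,H^1_f(L,V_pA')\big)=\operatorname{Hom}_G\big(Y,A'(L)\otimes\mathbb Q\big).$$
It therefore comes from an equivariant homomorphism $c:\Lambda\to A'(L)$ on a sufficiently small stable lattice $\Lambda\subset Y$.

Pull back the Poincaré biextension by $(c,\lambda c)$. Since $\Lambda$ is free, its trivialisations over $\mathcal O_L$ form a nonempty torsor under $\operatorname{Hom}(\Lambda\otimes\Lambda,\mathcal O_L^\times)$. The obstruction to a symmetric $G$-invariant trivialisation is a class in the first cohomology of $G\times\mathbb Z/2$. It vanishes after we replace $\Lambda$ by $2|G|\Lambda$.

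Such a trivialisation defines a symmetric 1-motive $M^0$ over $F$ with good reduction over $L$. Its Tate module $V^0$ is symplectic and is crystalline over $L$. There is an isomorphism $V^0/V^0_{-2}\cong V/V_{-2}$ respecting $V_pA'$ and its pairing.

*Step 4: correcting the periods.* Lift this isomorphism to an isometry of the underlying symplectic spaces. An isometry of $V$ that preserves $V_{-2}$ and is trivial on $V/V_{-2}$ has the form $1+h$, with $h:Y_p\to Y_p^\vee(1)$ symmetric. The two Galois actions therefore differ by a class
$$z\in H^1\big(F,\operatorname{Sym}^2Y_p^\vee(1)\big)=\big(\operatorname{Sym}^2Y_p^\vee\otimes H^1(L,\mathbb Q_p(1))\big)^G.$$

As an extension of $Y_p$ by $V_{-1}$, the representation $V$ is the Baer sum of $V^0$ and the pushout of $z$. Monodromy is additive in Baer sums, vanishes for $V^0$, and is the valuation on Kummer classes. So, with the sign of $b$ normalised accordingly at the outset, $\operatorname{val}(z)=b$.

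The classes in $H^1(L,\mathbb Q_p(1))$ with rational valuation are exactly those in $L^\times\otimes\mathbb Q$. By Step 2, after shrinking $\Lambda$ again, $z$ comes from a symmetric equivariant pairing $\Lambda\times\Lambda\to L^\times$. Multiply the trivialisation defining $M^0$ by this pairing. We obtain a symmetric 1-motive $M$ with $V_pM\cong V$ and positive definite valuation pairing $b$.

By the uniformisation theorem [FC, Chapter III; Ra], such a 1-motive corresponds functorially to a polarised abelian variety with the same Tate module. Apply this over $L$ and descend by $G$. The result is $A/F$ with $V_pA\cong V$. ∎

## 5. Inertial types: reductions and building blocks

Conditions 1 and 2 of Theorem A are necessary, by §2 and the Weil pairing.

Call $\tau$ *realisable* if $\tau\cong V(B)|_I$ for a $W$-variety $B$. By Theorem 3.1, this is equivalent to being an inertial type over $F$. Sums of realisable representations are realisable. If $M$ is a rational representation of $W$ with finite image, then $M\otimes B$ is a $W$-variety with representation $M\otimes V(B)$.

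### 5.1. Reduction to one wild component

Let $\alpha$ be an irreducible representation of $P$, and let $\mathcal C$ be its set of Galois conjugates. The stabiliser of $\mathcal C$ in $W$ is $W_T$ for a finite tame extension $T/F$. Let $\tau_{\mathcal C}$ be the sum of the $P$-isotypic parts of $\tau$ belonging to $\mathcal C$. It is a representation of $I_T$, cut out by an idempotent with rational coefficients.

Suppose $\tau$ satisfies conditions 1 and 2. Then so does $\tau_{\mathcal C}$ over $T$. If $\tau$ is realisable, the idempotent shows that $\tau_{\mathcal C}$ is realisable over $T$. Conversely, suppose $A_{\mathcal C}/T$ realises $\tau_{\mathcal C}$ for one $\mathcal C$ in each $W$-orbit. By Mackey's formula, $\prod\operatorname{Res}_{T/F}A_{\mathcal C}$ realises $\tau$.

Condition 3 is compatible with this reduction. Clifford theory preserves the multiplicities. An automorphism of $\overline{\mathbb Q}$ fixes $\rho_\alpha$, or $\rho_\alpha|_P$, exactly when it fixes its $\mathcal C$-part. So $\alpha$ is anomalous over $F$ exactly when it is anomalous over $T$.

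**From now on, $W$ stabilises $\mathcal C$ and $\tau=\tau_{\mathcal C}$.**

Put $\Omega=\mathbb Q(\mu_{p^\infty})$, $S=S_\alpha$, $Z=K_\alpha\subset\Omega$ and $d=\dim\alpha$. The integer $d$ is a power of $p$. The group $W$ acts on $S$ by conjugation. Its action on the centre is a homomorphism
$$\kappa:W\to\operatorname{Gal}(Z/\mathbb Q)$$
with kernel $W_\alpha$. Let $Z_0$ be the fixed field of $\kappa(W)$. Put $m=[Z:Z_0]$ and $I_\alpha=I\cap W_\alpha$.

The group $I_\alpha/P$ has order prime to $p$. So $\alpha$ has a unique extension $\tilde\alpha$ to $I_\alpha$ whose determinant has $p$-power order [Is, Corollary 8.16]. By uniqueness, its formation commutes with Galois conjugation and with conjugation by $W$. The irreducible representations of $I$ containing $\alpha$ are the $\operatorname{Ind}_{I_\alpha}^I(\tilde\alpha\otimes\nu)$, for a unique character $\nu$ of $I_\alpha/P$ [Is, 6.11 and 6.17].

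For $p\nmid n$, let $\nu_n$ be the sum of the characters of $I_\alpha/P$ of order $n$. Let $\tau_n$ be the representation of $I$ whose $\alpha'$-isotypic part is $\tilde\alpha'\otimes\nu_n$ for each $\alpha'\in\mathcal C$, and which has no other isotypic parts.

The fields $Z$ and $\mathbb Q(\mu_n)$ are linearly disjoint. Since $\tau$ has rational character, it follows that
$$\tau=\bigoplus_n\tau_n^{\oplus a_n}.\tag{6}$$
The $a_n$ are the multiplicities of the irreducible constituents of $\tau$. If $\tau$ is realisable, so is each $\tau_n^{\oplus a_n}$, because it is cut out by a rational $W$-invariant idempotent.

### 5.2. The wild factor

Let $i=0$ if $p$ is odd, and let $i\in\{0,1\}$ if $p=2$. Let $X_i$ be the set of isomorphism classes of representations
$$\rho=\operatorname{Ind}_{W_\alpha}^W\xi,$$
where $\xi$ extends $\tilde\alpha$ and $\det(\xi\omega^{-i/2})$ has $p$-power order.

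Since $W_\alpha/I_\alpha\cong\mathbb Z$, this set is nonempty. We recover $\xi$ as the $\alpha$-isotypic part of $\rho$. As $d$ is a power of $p$, the set $X_i$ is a torsor under $\mu_{p^\infty}$, acting by unramified twists of $\xi$. The group $\operatorname{Gal}(\overline{\mathbb Q}/Z_0)$ acts on $X_i$, compatibly with its action on $\mu_{p^\infty}$.

Each $\rho\in X_i$ is irreducible. The twist $\rho\omega^{-i/2}$ has finite image, since a power of $\phi$ acts on it by a root of unity. We call $\rho$ orthogonal or symplectic if this twist is. Counting $P$-constituents gives
$$Z_0=K_{\rho|_P}\subset K_\rho,\qquad [\rho]|_I=\tau_1^{\oplus[K_\rho:Z_0]}.\tag{7}$$

**Lemma 5.1.** *Every $\rho\in X_i$ satisfies $K_\rho\subset\Omega$. Let $K$ be a number field with $Z_0\subset K\subset\Omega$, assumed nonreal if $p=2$. Then some $\rho\in X_i$ satisfies $K_\rho\subset K$.*

*Proof.* Put $\xi_0=\xi\omega^{-i/2}$, and let $\Gamma$ be its finite image. For $\gamma\in\operatorname{Gal}(\overline{\mathbb Q}/\Omega)$ we have $\xi_0^\gamma=\xi_0\otimes\lambda$, where $\lambda=\operatorname{Hom}_P(\xi_0,\xi_0^\gamma)$ is a character of $\Gamma$ of $p$-power order.

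A Sylow $p$-subgroup of $\Gamma$ contains $\alpha(P)$, and $\gamma$ fixes all its characters. So $\lambda$ is trivial on this subgroup, hence trivial. This proves the first assertion, since $\sqrt2\in\Omega$ when $p=2$.

Under the hypothesis on $K$, the group $\operatorname{Gal}(\Omega/K)\subset\mathbb Z_p^\times$ is procyclic, with a generator $u\ne1$. The map $\zeta\mapsto\zeta^{u-1}$ is surjective on $\mu_{p^\infty}$. So $u$ has a fixed point on the torsor $X_i$. ∎

**Lemma 5.2.** *Let $\rho\in X_i$.*

1. *The algebras $S_\rho$ and $S$ are split at all finite places not above $p$.*
2. *If $i=0$ and $\rho$ is not symplectic, then $[\rho]$ can be realised over $\mathbb Q$.*
3. *If $i=1$, then $\rho$ is of Weil type and $e(\rho)\le2$. If moreover $\rho$ is not orthogonal, then $e(\rho)=1$.*

*Proof.* The first assertion is in the spirit of Serre [Se]. Let $v\mid\ell$ with $\ell\ne p$. The constituents of $\rho|_P$ are distinct and are permuted transitively by $W$. They remain irreducible and distinct modulo $\ell$. Hence $\rho$ is absolutely irreducible modulo $\ell$.

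By Burnside's theorem and Nakayama's lemma, the $\mathcal O_v$-order spanned by $\rho(W)$ becomes a full matrix ring over the integers of a finite extension. It is therefore an Azumaya algebra, so $S_\rho$ splits at $v$. The same argument applies to $\alpha$.

The abelian field $K_\rho$ is real exactly when $\rho$ is orthogonal or symplectic. By Frobenius–Schur, the real invariants of $S_\rho$ are then all $0$ or all $1/2$, respectively. Finally, $K_\rho\subset\Omega$ has only one place above $p$. Assertion 2 now follows from reciprocity for $S_\rho$, and assertion 3 follows from (2). ∎

### 5.3. The tame factor

Let $t$ be a topological generator of $I/P$, so that $\phi t\phi^{-1}=t^q$ in $W/P$. Let $p\nmid n$.

Let $M_n=\mathbb Q(\zeta_n)$, with $t$ acting by multiplication by $\zeta_n$ and $\phi$ acting by the automorphism $\zeta_n\mapsto\zeta_n^q$. This is a rational representation with finite image. Its restriction to $I$ is the sum of the tame characters of order $n$.

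For $n\ge3$ there is also a $W$-variety $J_n$ with this restriction to $I$. Take the Jacobian of the smooth projective model of
$$y^n=x(1-x).$$
Let $t$ act by $y\mapsto\zeta_ny$, and let $\phi$ act by the $q$-Frobenius. A faithful character of $\mu_n$ is ramified at exactly the three points $0,1,\infty$, so it occurs once in $H^1$. Let $J_n$ be the factor cut out by the faithful characters.

## 6. Proof of Theorem A for odd $p$

We use repeatedly that an orthogonal irreducible representation has even multiplicity in a symplectic representation. Let $E$ be an elliptic curve over $k$, viewed as an unramified $W$-variety.

Suppose first that $\alpha$ is trivial. For $n\ge3$, $J_n$ realises $\tau_n$. For $n\le2$, the multiplicity $a_n$ is even, and $M_n\otimes E$ realises $\tau_n^{\oplus2}$.

Now suppose $\alpha$ is nontrivial. Then $\alpha$ is not self-dual, and $Z\supset\mathbb Q(\zeta_p)$.

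**The wild factor is rational.** By Lemma 5.1, choose $\rho=\operatorname{Ind}\xi\in X_0$ with $K_\rho=Z_0$. We claim that $\rho$ is not symplectic.

Suppose $\beta$ is a nondegenerate invariant form of sign $\epsilon$. Choose $w\in W$ carrying $\alpha$ to its dual, so that $w^2\in W_\alpha$. On the $\alpha$-isotypic space, the form $b(x,y)=\beta(x,wy)$ is nondegenerate and satisfies
$$b(y,x)=\epsilon\, b(\xi(w^2)x,y).$$
Taking determinants gives $\epsilon^d\det\xi(w^2)=1$. Both $d$ and the order of $\det\xi$ are odd, so $\epsilon=1$.

By Lemma 5.2 and (7), there is a rational representation $M$ of $W$ with finite image and $M|_I\otimes\overline{\mathbb Q}=\tau_1$. The field $\mathbb Q(\zeta_p)\subset S$ acts on $M$. The group $W$ acts semilinearly, through the restriction $\bar\kappa:W/P\to\mathbb F_p^\times$ of $\kappa$.

Put $c=[I:I_\alpha]$. As $c$ is prime to $p$, it is also the order of $\bar\kappa(t)$.

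**A matching tame factor.** For $n'\ge2$ prime to $p$, consider the Artin–Schreier curve
$$y^p-y=x^{n'}.$$
As a representation of $\mathbb F_p\times\mu_{n'}$, its $H^1$ is the sum of all $\psi\otimes\nu$ with $\psi\ne1$ and $\nu\ne1$, each occurring once. Let $J$ be the factor of its Jacobian cut out by the faithful $\nu$. The translation $y\mapsto y+1$ gives an action of $\mathbb Q(\zeta_p)$ on $J$.

For $b\in\bar k$ with $b^{n'}\in\mathbb F_p^\times$, put $[b](x,y)=(bx,b^{n'}y)$. Choose $b,b'$ with $b^{n'}=\bar\kappa(t)$ and $(b')^{n'}=\bar\kappa(\phi)$, and set
$$r(P)=1,\qquad r(t)=[b],\qquad r(\phi)=[b']\circ\mathrm{Fr}_q.$$
The tame relation holds because $\mathrm{Fr}_q[b]=[b^q]\mathrm{Fr}_q$. Also $r(\phi)^j=\mathrm{Fr}_q^j$ for some $j\geq 1$. So $J$ is a $W$-variety, and $W$ acts on $\mathbb Q(\zeta_p)\subset\operatorname{End}^0J$ through $\bar\kappa$.

The diagonal idempotent of $\mathbb Q(\zeta_p)\otimes\mathbb Q(\zeta_p)$ is therefore $W$-invariant. It cuts out a $W$-variety
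$$B=M\otimes_{\mathbb Q(\zeta_p)}J.$$
For $\alpha'\in\mathcal C$, the $\alpha'$-part of $V(B)$ is $\tilde\alpha'\otimes V(J)_\psi$ for the appropriate $\psi$. The group $I_\alpha/P$ is generated by $t^c$. There are three cases.

* **$n\ge2$.** Take $n'=n$ and choose $b$ of order $nc$. This is possible because the map $\mu_{nc}\to\mu_c$ is surjective on generators. Then $b^c$ generates $\mu_n$, so $V(J)_\psi|_{I_\alpha}=\nu_n$. Thus $B$ realises $\tau_n$.
* **$n=1$ and $c$ odd.** Take $n'=2$ and $b\in\mu_c$. Then $t^c$ acts trivially on the line $V(J)_\psi$, and $B$ realises $\tau_1$.
* **$n=1$ and $c$ even.** The group $\operatorname{Gal}(Z/\mathbb Q)$ is cyclic, so $\kappa(I)$ contains complex conjugation. Hence $\operatorname{Ind}_{I_\alpha}^I\tilde\alpha$ is self-dual. It occurs once in the rational representation $M|_I$, so it is orthogonal. Thus $a_1$ is even, and $M\otimes E$ realises $\tau_1^{\oplus2}$.

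By (6), $\tau$ is realisable. ∎

## 7. Proof of Theorem A for $p=2$

Now $\operatorname{Gal}(Z/\mathbb Q)$ is a $2$-group. So $I_\alpha=I$, and $W_\alpha$ is generated by $I$ and $\phi^m$. The integers $n$ in (6) are odd, and $\tau_n=\tau_1\otimes M_n|_I$.

### 7.1. Multiplicity two is always realisable

By Lemma 5.1, choose $\rho\in X_1$ with $K_\rho\subset Z_0(\sqrt{-1})$. If $K_\rho=Z_0$, then $e(\rho)\le2$ by Lemma 5.2. Otherwise $K_\rho$ is a nonreal quadratic extension of $Z_0$, and $e(\rho)=1$.

In both cases, Proposition 2.1 and (7) show that $\tau_1^{\oplus2}$ is realisable. Tensoring with $M_n$ realises every $\tau_n^{\oplus2}$.

### 7.2. The case where $\alpha$ is not self-dual

We find a non-orthogonal $\rho\in X_1$ with $K_\rho=Z_0$. Lemma 5.2 and Proposition 2.1 then realise $\tau_1$, and hence every $\tau_n$. If $Z_0$ is nonreal, Lemma 5.1 supplies such a $\rho$.

Suppose $Z_0$ is real. Complex conjugation inverts $\mu_{2^\infty}$, so it has exactly two fixed points on $X_1$. They have the form $\rho$ and $\rho\otimes\lambda$, where $\lambda$ is unramified and $\zeta=\lambda(\phi)$ satisfies $\zeta^m=-1$. We show that their invariant forms have opposite signs.

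Write the space of $\rho$ as the sum $\bigoplus_{j\in\mathbb Z/m}V_j$ of its $P$-isotypic parts, with $V_j=\phi^jV_0$. Since $Z$ is nonreal and $Z_0$ is real, $\kappa(\phi)^{m/2}$ is complex conjugation. The form $\beta$ that $\rho$ scales by $\omega$ therefore pairs $V_j$ with $V_{j+m/2}$. Define
$$\beta'(x,y)=\zeta^{-2j}\beta(x,y)\qquad(x\in V_j).$$
Then $\rho\otimes\lambda$ scales $\beta'$ by $\omega$. Its sign is opposite to that of $\beta$, because $\zeta^m=-1$.

The abelian group $\operatorname{Gal}(\Omega/Z_0)$ permutes the two fixed points and preserves signs. Hence it fixes both. Take the symplectic one.

### 7.3. The case where $\alpha$ is self-dual

Let $i\in\{0,1\}$ be as in the introduction. An extension of $\tilde\alpha$ to $W_\alpha$ scales the invariant form of $\alpha$ by a character. This character is trivial on $I$, where it has both odd order and $2$-power order. After an unramified twist, we can make it equal to $\omega^i$.

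Two extensions with this multiplier differ by a character of $W_\alpha/P$ of order at most $2$, which must be unramified. So there are exactly two, as claimed in the introduction.

The two resulting representations $\rho_\alpha$ belong to $X_i$. They are orthogonal if $i=0$ and symplectic if $i=1$. They are permuted by $\operatorname{Gal}(\Omega/Z_0)$. Hence they have the same trace field, which is real and of degree at most $2$ over $Z_0$. By (7), $\alpha$ is anomalous exactly when this degree is $2$.

* If $\alpha$ is not anomalous and $i=1$, Lemma 5.2(3) and Proposition 2.1 realise $\tau_1$. Hence every $\tau_n$ is realisable.
* If $\alpha$ is not anomalous and $i=0$, Lemma 5.2(2) gives a rational representation $M$ restricting to $\tau_1$. Then $M\otimes J_n$ realises $\tau_n$ for $n\ge3$. The representation $\tilde\alpha$ is orthogonal, so $a_1$ is even, and §7.1 handles $n=1$.
* If $\alpha$ is anomalous, condition 3 says that all $a_n$ are even, and §7.1 applies.

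This proves sufficiency in Theorem A.

### 7.4. Necessity of the parity condition

Let $\alpha$ be anomalous, and let $(B,r)$ realise $\tau_n^{\oplus a}$. We must show that $a$ is even.

Let $\breve{\mathbb Q}$ be the completed maximal unramified extension of $\mathbb Q_2$, with valuation $v(2)=1$ and Frobenius $\sigma$. For a semilinear bijection $s$ of a finite-dimensional $\breve{\mathbb Q}$-space, let $|s|$ be the valuation of the determinant of its matrix. This is independent of the basis and additive under composition. Put $h=d[Z:\mathbb Q]$.

*Step 1: a reference action of multiplicity one.* Let $\mathbb H$ be the quaternion algebra over $\mathbb Q$ ramified at $2$ and $\infty$. By Lemma 5.2(1), Frobenius–Schur and reciprocity,
$$S\cong M_d(Z)\ \text{ if }i=0,\qquad S\cong M_{d/2}(\mathbb H)\otimes Z\ \text{ if }i=1.$$
So $S$ embeds in $R=M_h(\mathbb Q)$ or $R=M_{h/2}(\mathbb H)$, respectively. By Skolem–Noether, some $\theta\in R^\times$ induces the action of $\phi$ on $S$.

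The trace field of $\tilde\alpha$ is $Z$, so $\tilde\alpha(I)\subset S^\times$. By uniqueness of the extension,
$$\theta\tilde\alpha(x)\theta^{-1}=\tilde\alpha(\phi x\phi^{-1})\qquad(x\in I).$$
Thus $\tilde\alpha$ and $\phi\mapsto\theta$ define a homomorphism $W\to R^\times$ whose image commutes with $Z_0$.

In the simple $R\otimes\overline{\mathbb Q}$-module, take the eigenspace of $Z_0$ for the inclusion $Z_0\subset\overline{\mathbb Q}$. As a representation of $W$ it is $\operatorname{Ind}(\xi\otimes\lambda)$, where $\xi$ is as in the definition of $\rho_\alpha$ and $\lambda$ is an unramified character of $W_\alpha$. Its traces lie in $Z_0$, since they are reduced traces in the centraliser of $Z_0$ in $R$.

Put $z=\lambda(\phi^m)$. It follows that $\gamma\in\operatorname{Gal}(\overline{\mathbb Q}/Z_0)$ sends $z$ to $z$ or to $-z$ according as it fixes $\rho_\alpha$ or not.

The real field $Z_0$ has the form $\mathbb Q(2\cos(2\pi/2^b))$ with $b\ge2$. Its only real quadratic extension in $\Omega$ is $Z_0(\sqrt\varpi)$, where $\varpi=2+2\cos(2\pi/2^b)$ is a uniformiser above $2$. Since $\alpha$ is anomalous, $z\in\sqrt\varpi\,Z_0^\times$. Hence
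$$[Z_0:\mathbb Q]\,v(z)\in\tfrac12+\mathbb Z.\tag{8}$$

All conjugates of $z$ have the same valuation. The eigenvalues of $\theta^m$ are conjugates of $zq^{im/2}$ times roots of unity. Therefore
$$v(\operatorname{Nrd}\theta)=d[Z_0:\mathbb Q]\,v(z)+hif/2.\tag{9}$$

Let $U_0$ be the simple $R\otimes\breve{\mathbb Q}$-module. It has a $\sigma$-semilinear bijection $\Phi_0$ commuting with $R$, with $|\Phi_0|=-hi/2$. For $i=0$, take $1\otimes\sigma$ on $\mathbb Q^h\otimes\breve{\mathbb Q}$. For $i=1$, take the Dieudonné module, normalised as in §3, of the $(h/2)$-th power of a supersingular elliptic curve.

Put $s_0=\theta\Phi_0^f$. By (8) and (9),
$$|s_0|\in d\left(\tfrac12+\mathbb Z\right).\tag{10}$$

*Step 2: comparison with $B$.* Let $\breve D$ be the Dieudonné module of $B$ over $\breve{\mathbb Q}$, normalised in the same way, and put $s=r(\phi)\Phi^f$. The Frobenius endomorphism $r(\phi^j)$ of a model $B_0$ acts on the module of $B_0$ as $\Phi^{-fj}$. So $s^j$ fixes a basis of $\breve D$, and $|s|=0$ on every $s$-stable subspace.

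The formula $r'(x)=r(x)\tilde\alpha(x)^{-1}$ defines an action of $I/P$ commuting with $S$. The eigenvalues of $r'(t)$ are the primitive $n$-th roots of unity. Let $U$ be one eigenspace. It has dimension $ah$. It is $s$-stable, because $sr'(t)s^{-1}=r'(t)^q$ and $\sigma^f(\zeta_n)=\zeta_n^q$.

The algebra $\breve Z=Z\otimes\breve{\mathbb Q}$ is a field, and $S\otimes\breve{\mathbb Q}\cong M_d(\breve Z)$. So $U\cong U_0^{\oplus a}$ as a module over this algebra. The maps $s$ and $s_0^{\oplus a}$ induce the same automorphism of the algebra. Thus $s|_U=s_0^{\oplus a}g$ for some $g$ in its commutant $\mathrm{GL}_a(\breve Z)$. We have
$$|g|=d\cdot v\big(N_{\breve Z/\breve{\mathbb Q}}\det g\big)\in d\mathbb Z.$$
Consequently
$$0=\big|s|_U\big|=a|s_0|+|g|.$$
By (10), $a$ is even. This completes the proof of Theorem A. ∎
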